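\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\mathrm{Sym}_d}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Ge}{\mathrm{Ge}}
\newcommand{\RF}{\mathsf{RF}}
\newcommand{\CG}{\mathsf{CG}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cF}{\mathcal{F}}
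\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Conditional Gaussian equivalence without locating the minimizer:\\
A short proof for random features with quadratic scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the sample size and the number of random features are both of order $d^2$, empirical risk minimization is no longer described by a Gaussian model. Wen, Hu, Lu, Fan and Misiakiewicz proved that it is described by a \emph{Conditional Gaussian Equivalent} (CGE) model, which keeps a few non-Gaussian coordinates. Much of their proof is spent showing that the minimizers stay in the region where a central limit theorem (CLT) holds.

We give a short proof that avoids this step. First, we replace the \emph{neurons} one at a time in the dual problem. There the ridge penalty acts as a square loss, so only covariances matter and no CLT is needed. Second, we replace the samples under a penalty that enforces the CLT. The CLT error is \emph{quadratic} in the penalized seminorm, and convexity then removes the penalty. We recover the universality of the training and test errors in full. We also obtain a polynomial rate for the test error, and we drop some of the hypotheses.
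\end{abstract}

\tableofcontents

\section{Introduction}

Sharp predictions for high-dimensional learning are usually computed in a Gaussian model. A universality theorem then transfers them to the features that are actually used. A basic test case is empirical risk minimization (ERM) with random features \cite{RR07}:
\begin{equation}\label{eq:erm}
\hat\theta=\arg\min_{\theta\in\R^p}R(\theta),\qquad
R(\theta)=\frac1n\sum_{i=1}^n\ell(y_i,\ip{\theta}{z_i})+\frac\lambda2\|\theta\|^2,\qquad z_i=\sigma(Wx_i),
\end{equation}
where $x_i\sim\mathcal N(0,I_d)$ and the rows $w_j$ of $W$ are uniform on the unit sphere. For $n\asymp p\asymp d$, the features can be replaced by Gaussian vectors with the same first two moments \cite{HL23,MS22}. Wen, Hu, Lu, Fan and Misiakiewicz \cite{WHLFM} discovered that this fails for $n\asymp p\asymp d^2$ when the label depends on a few linear projections of $x$. They proved that it holds \emph{conditionally} on those projections.

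Their proof replaces one sample at a time. This requires a CLT for the prediction on a fresh sample, at the minimizer of every intermediate problem. They therefore show that $\|\hat\theta\|_\infty$ is small, by deleting a feature. They also show that $\sum_j\hat\theta_jw_jw_j^\sT$ has small operator norm away from the signal, by deleting a direction uniformly over a net of the sphere. Both estimates feed into contraction bounds for the Wiener chaos components of the features. The proof given here uses none of these three ingredients.

\subsection{An example: quadratic features}

The following informal picture explains how localization can be avoided. Fit the predictor $\ip{B}{xx^\sT-I}$ to labels independent of $x$. Let $m(\rho)$ be the minimal risk over the Schatten ball $\|B\|_{S_4}\le\rho$, and let $m_G(\rho)$ be the same quantity for Gaussian features. The third cumulant of a prediction is a multiple of $\Tr B^3$, and $|\Tr B^3|\le\|B\|_F\|B\|_{S_4}^2$. One thus expects $m(\rho)=m_G(\rho)+O(\rho^2)$.

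The Gaussian minimizer points in a uniformly random direction, so it lies in a very small ball, and $m_G$ is flat. Hence $m$ varies by $O(\rho^2)$ on $[\rho/2,\rho]$. But $m$ is convex and nonincreasing, so its slope beyond $\rho$ is $O(\rho)$. The unconstrained minimizer has bounded norm, and therefore $m(\rho)-m(\infty)=O(\rho)$. We needed no information on the direction of the non-Gaussian minimizer. A CLT error of order $\rho$ would have given nothing.

\subsection{Summary of main results}

We prove the two universality theorems of \cite[Theorems 3.9 and 3.13]{WHLFM}, stated below as Theorems~\ref{thm:train} and~\ref{thm:test}. The argument has three parts.
\begin{enumerate}
\item[(1)] \emph{Swapping neurons.} Given the data, the columns of the feature matrix are independent, and they enter the dual problem through a square loss. We may therefore replace them by other columns with nearly the same second moments. This removes all feature chaos of order at least three, and it turns each $w_jw_j^\sT$ into a Gaussian matrix.
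\item[(2)] \emph{Swapping samples.} With Gaussian weights, we swap the samples under a quartic penalty that enforces the CLT. In the Gaussian model the penalty is inactive, essentially by rotation invariance.
\item[(3)] \emph{Removing the penalty.} In the other model we remove it by convexity, as in the example.
\end{enumerate}
Both swaps are instances of one lemma, whose proof is a single Newton step. No result of \cite{WHLFM} is used. The outside inputs are standard inequalities and identities, which we state where they are needed.

Section~\ref{sec:models} defines the models and Section~\ref{sec:results} states the theorems. Section~\ref{sec:outline} gives the structure of the proof and carries out part (3). The remaining proofs are in the appendices.

\subsection{Additional related work}

The closest work is \cite{WHLFM}, to which the CGE model and both theorems are due. We know of no other proof of them. From that paper we also keep the plan of two Lindeberg phases through an intermediate model, the Malliavin--Stein method \cite{NP12} applied conditionally on the signal, and a Vapnik--Chervonenkis (VC) argument for bounding the predictions. Expanding a leave-one-out problem into a Moreau envelope follows \cite{EK18,HL23}. Reading the test error off a perturbed training error follows \cite{HL23,MS22}.

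For the square loss, it is well known that one can condition on the data and compare random features through their kernel \cite{JSSHG20,LP23}; see \cite{HLM24} for polynomial scalings. Our first phase extends this viewpoint to convex losses. Duality was used to prove universality of max-margin classifiers in \cite{MRSS23}. Our kernel estimate uses Gegenbauer expansions as in \cite{GMMM21} and the decoupling argument of \cite[Theorem 5.62]{Ver12}.

Universality over a set where a CLT holds was established in \cite{MS22}, and for quadratic features in \cite{BM25}. For ellipsoid fitting, \cite{MW26} removes the spectral constraint by conditioning on a low-rank part and taking a union bound; see also \cite{KS26}. The works \cite{YLTL26,ZLTL26} describe non-Gaussian ERM directly; the second assumes a bounded covariance and a dimension-free Poincar\'e inequality, which fail here. Passing from local to global minima by convexity is familiar from Gaussian comparison arguments \cite{TAH18}. We have not seen it combined with a quadratic CLT error as it is here.

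\section{The Conditional Gaussian Equivalent model}\label{sec:models}

Let $H_k(x)$ be the Hermite tensor of order $k$, normalized so that $\E\ip{T}{H_k(x)}^2=\|T\|_F^2$ for symmetric tensors $T$. In particular $H_2(x)=(xx^\sT-I)/\sqrt2$ lies in the space $\Sym$ of symmetric matrices. Write $\sigma=\sum_{k\le D}\mu_k\He_k$ in the orthonormal Hermite basis, and set $\mu_{>2}^2=\sum_{k\ge3}\mu_k^2$. The signal coordinates are $S=\{1,\dots,s\}$. The subscript $\perp$ refers to the other coordinates, and $P_\perp$ is the projection onto them.

Fix symmetric $k$-tensors $T_{ki}$ of unit Frobenius norm, for $2\le k\le D'$ and $i\le s_k$. An \emph{input} is a triple $(x,H,f)$ with $x\sim\mathcal N(0,I_d)$, $H\in\Sym$ and $f=(x_S,\xi)\in\R^m$. Its label is $y=\eta(f,\eps)$, where $\eps$ is independent noise. Each model has its own type of input.

\paragraph{Random Feature (RF) model.}
\[
H=H_2(x),\qquad \xi_{ki}=\ip{T_{ki}}{H_k(x)},\qquad z_j=\sigma(\ip{w_j}{x}).
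\]

\paragraph{Conditional Gaussian Equivalent (CGE) model.} Let the $G_k$ be standard Gaussian symmetric $k$-tensors and let $g\sim\mathcal N(0,I_p)$, all independent of each other and of $x$. Let $H$ equal $H_2(x)$ on the $S\times S$ block and $G_2$ elsewhere, and set
\[
\xi_{ki}=\ip{T_{ki}}{G_k},\qquad z_j=\mu_0+\mu_1\ip{w_j}{x}+\mu_2\ip{w_jw_j^\sT}{H}+\mu_{>2}\,g_j .
\]
This is the model of \cite{WHLFM} in tensor notation. For both types of input, the vector $(1,x,H)$ has identity second moment.

In either model the weights $w_1,\dots,w_p$ are i.i.d.\ uniform on $\mathbb S^{d-1}$, and the $n$ samples are i.i.d.\ given the weights. The training error is $R_*=\min R$. The test error is $R_{\test}=\E[\ell_{\test}(y,\ip{\hat\theta}{z})\mid W,\hat\theta]$, for a fresh sample of the same model. Superscripts $\RF$ and $\CG$ indicate the model.

\section{Main results}\label{sec:results}

\subsection{Assumptions}

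The functions, tensors and $\lambda$ may depend on $d$. The constants below, including $D,D',s,s_k$, do not.

\begin{assumption}[Scaling and regularization]\label{a:scale}
We have $n/d^2,\,p/d^2\in[C_0^{-1},C_0]$ and $\lambda\ge\log^{-C_0}d$.
\end{assumption}

\begin{assumption}[Loss]\label{a:loss}
The loss $\ell(y,u)$ is nonnegative, $C^3$, and convex in $u$. Its value at the origin and its derivatives of orders one to three are bounded by $C_1$. One of the following holds.
\begin{enumerate}[label=(\roman*),nosep]
\item Regression: $\ell(y,u)\ge c_2|u-y|^{r_2}$ whenever $|u-y|\ge C_2$.
\item Classification: $\ell(y,u)\ge c_2(-yu)_+^{r_2}$, and $\sup_{\|f\|\le r}\P(\eta(f,\eps)=\pm1)\ge c(r)>0$ for each sign and each $r>0$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Response]\label{a:resp}
The link $\eta$ is $C_3$-Lipschitz in $f$, and $|\eta(f,\eps)|\le C_3(1+\|f\|^{C_3}+|\eps|^{C_3})$. The noise satisfies $\P(|\eps|\ge t)\le C_4e^{-t^{r_4}}$. For all $k,i$ we have $\E\ip{T_{ki}}{H_k(x)}^4\le3+d^{-c_3}$.
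\end{assumption}

\begin{assumption}[Activation]\label{a:act}
For some $c_6\in(0,1/2)$, we have $|\mu_0|\ge\log^{-C_6}d$, $|\mu_1|\ge d^{-c_6}/C_6$ and $\max_{k\le D}|\mu_k|\le\log^{C_6}d$.
\end{assumption}

\subsection{Universality of the training and test errors}

\begin{theorem}[Training error]\label{thm:train}
Under Assumptions \ref{a:scale}--\ref{a:act}, there are constants $c,d_0>0$ and deterministic numbers $\phi_d$ such that, for $d\ge d_0$ and in both models,
\begin{equation}\label{eq:main}
\P\big(|R_*-\phi_d|>d^{-c}\big)\le d^{-c}.
\end{equation}
Moreover, whenever $\|\varphi\|_\infty,\|\varphi'\|_\infty\le1$, $t\in(0,1)$ and $\kappa\in\R$,
\[
\big|\E\varphi(R_*^\RF)-\E\varphi(R_*^\CG)\big|\le d^{-c},\qquad
\P\big(|R_*^\RF-\kappa|\ge2t\big)\le\P\big(|R_*^\CG-\kappa|\ge t\big)+\frac1{td^c},
\]
and the same holds with the models exchanged. In particular, $R_*^\RF\to\kappa$ in probability if and only if $R_*^\CG\to\kappa$ in probability.
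\end{theorem}

The test error requires two more conditions, both taken from \cite{WHLFM}.

\begin{assumption}[Test loss]\label{a:test}
The function $\ell_{\test}$ and its derivatives of orders up to three are bounded by $C_7$ at the origin, and each has Lipschitz constant at most $C_7(1+r)^{C_7}$ on the ball of radius $r$.
\end{assumption}

\begin{assumption}[Local strong convexity]\label{a:lsc}
For each $K$ there is $K'$ such that $\partial_u^2\ell(y,u)\ge\log^{-K'}d$ whenever $|y|,|u|\le\log^Kd$.
\end{assumption}

\begin{theorem}[Test error]\label{thm:test}
Under Assumptions \ref{a:scale}--\ref{a:act}, \ref{a:test} and \ref{a:lsc}, there are constants $c,d_0>0$ and deterministic numbers $\phi_d'$ such that $\P(|R_{\test}-\phi'_d|>d^{-c})\le d^{-c}$ for $d\ge d_0$, in both models. In particular, $R_{\test}^\RF-R_{\test}^\CG\to0$ in probability.
\end{theorem}

\subsection{Discussion}

These statements contain those of \cite{WHLFM}, where the values of the losses at the origin are treated as constants without being named. Three hypotheses of that paper are not needed: the upper bound $|\mu_1|\le Cd^{-c_6}$, the lower bound on $|\mu_2|$, and the convergence of the difference quotients of a perturbed objective (their Assumption 3.12). In particular, $\mu_1$ may be of order one. On the other hand, our first phase relies on the regularizer being a ridge penalty. We have not optimized the exponent $c$.

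\section{Proof outline}\label{sec:outline}

\subsection{Conventions and regular losses}

Constants $c,C>0$ depend only on the constants in the assumptions and may change from line to line. We take $d$ large. For matrices, $\|\cdot\|$ is the operator norm. For $A\succeq0$ we write $\|\theta\|_A^2=\theta^\sT A\theta$. The matrices $X\in\R^{n\times d}$ and $Z\in\R^{n\times p}$ have rows $x_i$ and $z_i$, and $A_Z=I+Z^\sT Z/n$.

Let $\Lambda\ge\log d$ be a parameter. For a random variable $Y$ and a number $a>0$, we write
\[
Y\prec a\quad\text{or}\quad Y=O_\prec(a)\qquad\text{if}\qquad\|Y\|_{L^q}\le(q\Lambda)^Ca\ \text{ for all }q\ge2 .
\]
This relation is stable under sums, products, conditional expectations, and maxima of $d^C$ terms. It implies that $|Y|\le\Lambda^Ca$ with probability at least $1-1/d$. A bound proved for $\Lambda=\log d$ holds for every larger $\Lambda$.

Dividing $\sigma$ by $\sqrt\lambda$ and rescaling $\theta$, \emph{we assume from now on that $\lambda=1$}. With $\bar\mu=\max_k|\mu_k|$, the only facts about the rescaled coefficients that we use are
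\begin{equation}\label{eq:mu}
\bar\mu\prec1,\qquad\frac{\bar\mu}{\sqrt d}\Big(\frac1{|\mu_0|}+\frac1{|\mu_1|}\Big)\prec\delta,\qquad\text{where }\ \delta:=d^{-\min(c_3/5,\;1/2-c_6)}\ge d^{-1/2}.
\end{equation}

\begin{definition}
A function $\psi:\R\to\R$ is \emph{regular} if $\Lambda^{-1}\le\psi''\le\Lambda$, $|\psi'''|\le\Lambda$ and $|\psi'(0)|\le\Lambda$. A $C^3$ loss $\ell$ is \emph{regular} if each $\ell(y,\cdot)$ is regular and $|\ell(0,0)|,|\partial_y\ell|,|\partial_y\partial_u\ell|\le\Lambda$.
\end{definition}

In this section and in Appendices \ref{app:I} and \ref{app:II}, the objective is
\[
R(\theta)=\frac1n\sum_{i=1}^n\ell_i(y_i,\ip{\theta}{z_i})+\frac12\|\theta\|^2,\qquad\ell_1,\dots,\ell_n\text{ regular}.
\]
We denote its minimum in the RF and CGE models by $\Phi^\RF$ and $\Phi^\CG$.

\begin{proposition}[Regular losses]\label{p:main}
There is a deterministic $\phi$ with $\E|\Phi^\RF-\phi|+\E|\Phi^\CG-\phi|\le\Lambda^C\delta^{1/16}$.
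\end{proposition}

Appendix \ref{app:final} derives both theorems from this proposition by adding a small multiple of $u^2$ to the loss.

\subsection{Phase I: swapping the neurons}

Let $\Gamma_1,\dots,\Gamma_p$ be i.i.d.\ centered Gaussian matrices, independent of everything else, with the covariance of $w_jw_j^\sT-I/d$. This covariance is $\frac{2}{d(d+2)}$ times the orthogonal projection onto traceless matrices. For an input of either type, the \emph{Gaussian Weight} (GW) model has features
\[
z_j=\mu_0+\mu_1\ip{w_j}{x}+\mu_2\ip{\Gamma_j}{H}+\mu_{>2}\,g_j .
\]
Let $\Psi^\RF$ and $\Psi^\CG$ be the minimum of $R$ in the GW model, for the two types of input.

\begin{proposition}[Phase I]\label{p:I}
We have $\E|\Phi^\RF-\E\Psi^\RF|\prec\delta$ and $\E|\Phi^\CG-\E\Psi^\CG|\prec\delta$.
\end{proposition}

\subsection{Phase II: swapping the samples}

In the GW model, $\ip{\theta}{z}=b_0+\ip{b}{x}+\ip{B}{H}+\mu_{>2}\ip{\theta}{g}$, with coefficients linear in $\theta$:
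\begin{equation}\label{eq:coef}
b_0=\mu_0\ip{\one}{\theta},\qquad b=\mu_1W^\sT\theta,\qquad B=\mu_2\sum_j\theta_j\Gamma_j .
\end{equation}
Let $[b,B]$ be the $d\times(d+1)$ matrix obtained by adjoining the column $b$ to $B$, and let $\|M\|_{S_4}^4=\Tr(MM^\sT)^2$. Define a seminorm and a penalized minimum by
\[
N(\theta)=\big\|P_\perp[b,B]\big\|_{S_4},\qquad\Psi_\rho=\min_\theta\big\{R(\theta)+\rho^{-4}N(\theta)^4\big\}.
\]

\begin{proposition}[Phase II]\label{p:II}
Let $d^{-1/8}\le\rho\le1$. In the GW model:
\begin{enumerate}[label=(\alph*),nosep]
\item the minimizers $\hat\theta$ of $\Psi$ and $\hat\theta_\rho$ of $\Psi_\rho$ satisfy $N(\hat\theta)\prec1$ and $N(\hat\theta_\rho)\prec\rho$;
\item $|\E\Psi_\rho^\RF-\E\Psi_\rho^\CG|\prec\rho^2+\delta^{1/2}$;
\item $0\le\E\Psi^\CG_\rho-\E\Psi^\CG\prec\delta^{1/2}+\rho^{-4}\delta$.
\end{enumerate}
\end{proposition}

\subsection{Removing the penalty}

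\begin{proof}[Proof of Proposition \ref{p:main}]
Put $\phi=\E\Psi^\CG$, $\rho=\delta^{1/8}$ and $r=\rho^{3/2}\ge d^{-1/8}$. By Proposition \ref{p:II}(b) and (c),
\begin{equation}\label{eq:flat}
\E\Psi^\RF_\rho=\phi+O_\prec(\rho^2),\qquad\E\Psi^\RF_r=\phi+O_\prec(\rho^2).
\end{equation}
For RF inputs, consider the point $\theta=(1-r)\hat\theta_r+r\hat\theta$. By part (a), $N(\theta)\prec r$, so $\rho^{-4}N(\theta)^4\prec\rho^2$. Convexity of $R$ gives
\[
\Psi_\rho^\RF\le R(\theta)+O_\prec(\rho^2)\le(1-r)\Psi^\RF_r+r\Psi^\RF+O_\prec(\rho^2).
\]
Taking expectations and using \eqref{eq:flat}, we get $0\le r\,\E[\Psi^\RF_r-\Psi^\RF]\prec\rho^2$. Hence $\E\Psi^\RF=\phi+O_\prec(\rho^{1/2})$, and Proposition \ref{p:I} completes the proof.
\end{proof}

\appendix

\section{Preliminaries}\label{app:prelim}

Call a random vector \emph{standard} if it is standard Gaussian, or uniform on $\sqrt d\,\mathbb S^{d-1}$. A polynomial $Y$ of bounded degree in independent standard vectors satisfies hypercontractivity \cite{Jan97,Bec92} and the Poincar\'e inequality:
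\[
\|Y\|_{L^q}\le q^C\|Y\|_{L^2}\quad(q\ge2),\qquad\Var Y\le2\,\E\|\nabla Y\|^2 .
\]
In particular, in every model the labels and the entries of $Z$ are $O_\prec(1)$.

\subsection{Two basic bounds}

\begin{lemma}[Size of the minimizer]\label{l:size}
Let $F(\theta)=\frac1n\sum_l\psi_l(\ip{\theta}{v_l})+P(\theta)$, with at most $Cn$ regular functions $\psi_l$ and with $P\ge P(0)=0$. Put $A=\frac1n\sum_lv_lv_l^\sT$. Then any minimizer satisfies $\|\theta\|_A^2+P(\theta)+|F(\theta)-F(0)|\le\Lambda^C$.
\end{lemma}
\begin{proof}
At a minimizer, $0\ge F(\theta)-F(0)\ge\|\theta\|_A^2/(2\Lambda)-C\Lambda\|\theta\|_A+P(\theta)$.
\end{proof}

The ridge penalty consists of $p$ such terms, with $v=\sqrt n\,e_j$ and $\psi(t)=t^2/2$. So the lemma applies to $R$ with regular losses, with $A=A_Z$.

\begin{lemma}[Sample covariance]\label{l:cov}
Let $v_1,v_2,\dots$ be at most $d^C$ vectors of dimension $n'\le d^C$. Suppose they are independent given a $\sigma$-field $\cF$, and $\|v_k\|^2\prec a$. Put $\hat V=\sum_kv_kv_k^\sT$ and $V=\E[\hat V\mid\cF]$. Then the least $\Theta\ge0$ with
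\[
\hat V\preceq2V+\Theta I\quad\text{and}\quad V\preceq2\hat V+\Theta I
\]
satisfies $\Theta\prec a$.
\end{lemma}
\begin{proof}
Fix $q$ and let $a'=(q\Lambda)^{C'}a$. For $C'$ large, Markov's inequality shows that $\sum_k\|v_k\|^2\,1\{\|v_k\|^2>a'\}$ has $L^q$ norm at most $a$. The same is then true of its conditional expectation. So we may replace $v_kv_k^\sT$ by $Y_k=v_kv_k^\sT1\{\|v_k\|^2\le a'\}$. Since $0\preceq Y_k\preceq a'I$, the matrix Chernoff estimate \cite{Tro12} gives, conditionally on $\cF$,
\[
\E\Tr\exp\Big(\frac1{a'}\sum_k\big(tY_k-(e^t-1)\E Y_k\big)\Big)\le n'\qquad(t=\pm1).
\]
The positive part of the top eigenvalue of each sum therefore has $L^q$ norm at most $Ca'(q+\log n')$. It remains to note that $e-1\le2$ and $1-1/e\ge1/2$.
\end{proof}

Define linear maps on $\Sym$ by $\cH(B)=(\ip{B}{H_i})_{i\le n}$ and $\Gamma(B)=(\ip{B}{\Gamma_j})_{j\le p}$. Lemma \ref{l:cov} gives
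\begin{equation}\label{eq:norms}
\|X\|+\|\cH\|\prec\sqrt n,\qquad\|W\|\prec\sqrt d,\qquad\|\Gamma\|\prec1 .
\end{equation}
In any of the models, let $\Sigma_z=\E[zz^\sT\mid\text{weights}]$, and let $\bar b(\theta)=(b_0,b)$ be as in \eqref{eq:coef}. Then
\begin{equation}\label{eq:pop}
\Theta^{-1}A_Z\preceq I+\Sigma_z\preceq\Theta A_Z\ \text{ with }\Theta\prec1,\qquad\|\bar b(\theta)\|\le\|\theta\|_{\Sigma_z}.
\end{equation}
The first claim is Lemma \ref{l:cov} for the rows of $Z$. The second is Bessel's inequality, since $b_0+\ip{b}{x}$ is the $L^2$ projection of $\ip{\theta}{z}$ onto affine functions of $x$.

\subsection{The columns of the feature matrix}

Given the inputs, let $K_2$ be the covariance of $\cH(w_jw_j^\sT)$, which is also that of $\cH(\Gamma_j)$. By \eqref{eq:norms}, $\|K_2\|\prec1$.

\begin{lemma}\label{l:dec}
In each model we can write $Z=Z^\circ+E$, with
\[
Z^\circ=\mu_0\one\one^\sT+\mu_1XW^\sT+Z_{\ge2},\qquad E=\alpha\one^\sT+\diag(\beta)XW^\sT,
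\]
where $\alpha,\beta\in\R^n$ are functions of the inputs, and the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Given the inputs, the columns of $Z_{\ge2}$ are i.i.d., centered, and uncorrelated with the $w_j$. Their covariance $K$ satisfies $\|K-\mu_2^2K_2-\mu_{>2}^2I\|\prec d^{-1/2}$. Moreover, $\|Z_{\ge2}\|\prec\sqrt n$.
\item We have $\alpha_i,\beta_i\prec\bar\mu/\sqrt d$. For some $\Theta\prec\delta$, the bound $\|E\theta\|\le\Theta\sqrt n\,\|\bar b(\theta)\|$ holds for all $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $Z_{\ge2}$ follows from the bound on $K$ by Lemma \ref{l:cov}. The bound on $E$ follows from those on $\alpha,\beta$ by \eqref{eq:mu} and \eqref{eq:norms}. In the GW model take $E=0$. In the CGE model take $\alpha_i=\mu_2\Tr H_i/d$ and $\beta=0$. In these two cases $K=\mu_2^2K_2+\mu_{>2}^2I$ exactly, so only the RF model remains.

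\emph{Step 1: Expansion in spherical harmonics.} Let $\Ge_k$ be the orthonormal polynomials for the law of $\sqrt d\,\ip{w}{e_1}$. For unit vectors $a,a'$, the addition formula (see \cite{GMMM21}) reads
\begin{equation}\label{eq:add}
\E_w\big[\Ge_k(\sqrt d\ip{w}{a})\,\Ge_l(\sqrt d\ip{w}{a'})\big]=1\{k=l\}\,d_k^{-1/2}\,\Ge_k(\sqrt d\ip{a}{a'}),
\end{equation}
where $d_k\asymp d^k$ is the dimension of the spherical harmonics of degree $k$. Each fixed moment of $\sqrt d\ip{w}{e_1}$ is Gaussian up to $O(1/d)$, so the coefficients of $\Ge_k$ are those of $\He_k$ up to $O(1/d)$.

Write $x_i=\sqrt d\,t_i\bar x_i$ with $\|\bar x_i\|=1$, so that $t_i-1\prec d^{-1/2}$. Expanding each monomial of $\sigma$ gives
\[
\sigma(\ip{w}{x_i})=\sum_{k\le D}\nu_{ki}\,t_i^k\,\Ge_k(\sqrt d\ip{w}{\bar x_i}),\qquad\nu_{ki}-\mu_k\prec\bar\mu/\sqrt d,
\]
where $\nu_{ki}$ is a polynomial in $t_i$. The terms $k=0,1,2$ are
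\[
\nu_{0i},\qquad\nu_{1i}\ip{w}{x_i},\qquad\nu_{2i}\sqrt{\tfrac{d+2}{d-1}}\;\ip{ww^\sT-I/d}{H_i}.
\]
Take $\alpha_i=\nu_{0i}-\mu_0$ and $\beta_i=\nu_{1i}-\mu_1$, and let $Z_{\ge2}$ collect the terms with $k\ge2$. By \eqref{eq:add},
\[
K=D_2K_2D_2+\sum_{k\ge3}D_kQ_kD_k,\qquad(Q_k)_{il}=d_k^{-1/2}\Ge_k(\sqrt d\ip{\bar x_i}{\bar x_l}),
\]
with diagonal matrices $D_k$ such that $\|D_k-\mu_kI\|\prec d^{-1/2}$. It remains to show that $\Delta=Q_k-I$ satisfies $\|\Delta\|\prec d^{-1/2}$ for $k\ge3$.

\emph{Step 2: Decoupling.} The diagonal of $\Delta$ vanishes. So $\Delta$ is four times the average, over all subsets $J\subseteq[n]$, of its blocks $\Delta_{J\times J^c}$ padded with zeros. Fix $J$ and condition on $(x_l)_{l\notin J}$. The rows of this block are then independent, with squared norms $O_\prec(n/d_k)$. By \eqref{eq:add}, their second moment is $(Q_k)_{J^c\times J^c}/d_k$. Since $n/d_k\le C/d$, Lemma \ref{l:cov} gives
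\[
\|\Delta_{J\times J^c}\|^2\le\frac Cd(1+\|\Delta\|)+O_\prec(1/d).
\]
Averaging over $J$, the $L^q$ norm $a$ of $\|\Delta\|$ satisfies $a^2\le Ca/d+(q\Lambda)^C/d$. This is the required bound.
\end{proof}

\section{A conditional CLT with quadratic error}\label{app:clt}

We use three facts about Wiener chaos \cite{NuP05,NP12}. Let $F=\ip{T}{H_k(x)}$ and $F'=\ip{T'}{H_l(x)}$ with $k,l\ge1$, and let $\otimes_r$ denote contraction over $r$ indices. Then
\begin{align}
\|T\otimes_rT\|_F^2&\le C\big(\E F^4-3(\E F^2)^2\big)\qquad(1\le r<k),\label{eq:fourth}\\
\big\|k^{-1}\ip{\nabla F}{\nabla F'}-\E FF'\big\|_{L^2}&\le C\sum_{1\le r\le\min(k,l),\ r<\max(k,l)}\|T\otimes_rT'\|_F .\label{eq:prod}
\end{align}
Finally, let $(F_i)$ be a vector of chaos variables of orders $k_i\ge1$, let $Y$ be a centered Gaussian vector, and let $\varphi\in C^2$. Then
\begin{equation}\label{eq:stein}
|\E\varphi(F)-\E\varphi(Y)|\le\frac12\sum_{i,j}\|\partial_{ij}\varphi\|_\infty\,e_{ij},\qquad e_{ij}=\E\big|k_i^{-1}\ip{\nabla F_i}{\nabla F_j}-\E Y_iY_j\big| .
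\end{equation}
To see this, differentiate $\E\varphi(\sqrt t\,F+\sqrt{1-t}\,Y)$ in $t$ and use $\E[F_ih]=k_i^{-1}\E\ip{\nabla F_i}{\nabla h}$.

By \eqref{eq:fourth} and Assumption \ref{a:resp}, the flattening of $T_{ki}$ into a $d^r\times d^{k-r}$ matrix has operator norm at most $Cd^{-c_3/4}\le\delta$. Thus, for every tensor $T'$ of order at least $r$,
\begin{equation}\label{eq:gen}
\|T_{ki}\otimes_rT'\|_F\le\delta\|T'\|_F\quad(1\le r<k),\qquad\text{and in particular }\|T_{2i}\|\le\delta .
\end{equation}

\begin{lemma}\label{l:clt}
Let $\varphi(f,u)$ be $C^2$ in $u$ with $|\partial_u^2\varphi|\le1$, and let $\varphi$ and $\partial_u\varphi$ be $1$-Lipschitz in $f$. Fix $b\in\R^d$ and $B\in\Sym$. Put $u=\ip{b}{x}+\ip{B}{H}$ and $N=\|P_\perp[b,B]\|_{S_4}$. Then the expectations under the two types of input satisfy
\[
\big|\E^\RF\varphi(f,u)-\E^\CG\varphi(f,u)\big|\le CN^2+C\delta^{1/2}(1+\|b\|+\|B\|_F).
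\]
\end{lemma}
\begin{proof}
\emph{Step 1: Two reductions.} Set to zero every entry of $T_{ki}$ that has an index in $S$. By \eqref{eq:gen} with $r=1$, this moves $T_{ki}$ by at most $\sqrt{ks}\,\delta$, so both expectations change by $O(\delta)$. The bound \eqref{eq:gen} still holds, and $\xi$ is now independent of $x_S$.

Next, convolve $\varphi$ in $\xi$ with a Gaussian kernel of width $\delta^{1/2}$. This costs $O(\delta^{1/2})$. The second derivatives in $(\xi,\xi)$ are now $O(\delta^{-1/2})$, and those in $(\xi,u)$ and $(u,u)$ are at most $1$.

\emph{Step 2: Conditioning on $x_S$.} Write $u=u_0+U_1+U_2$. Here $u_0$ is the same function of $x_S$ for both types, and $U_2=\ip{B_{\perp\perp}}{H_{\perp\perp}}$. For RF inputs,
\[
U_1=\ip{v}{x_\perp},\qquad v=b_\perp+\sqrt2B_{\perp S}\,x_S,\qquad\|v\|\le N(1+\sqrt2\|x_S\|).
\]
For CGE inputs, $U_1$ is Gaussian, with variance $\|b_\perp\|^2+2\|B_{\perp S}\|_F^2\le CN^2$.

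Let $F$ and $Y$ be the vector $(\xi,U_1,U_2)$ for RF and CGE inputs respectively. Given $x_S$, the coordinates of $F$ are chaos variables in $x_\perp$, and $Y$ is centered Gaussian. Their covariances agree, except for the variance of $U_1$. We bound the terms of \eqref{eq:stein} using \eqref{eq:prod}.
\begin{itemize}[nosep]
\item For two coordinates of $\xi$, \eqref{eq:gen} applied to the one of higher order gives $e_{ij}\le C\delta$.
\item For a coordinate of $\xi$ and one of $U_1,U_2$, the former has the larger or equal order. So \eqref{eq:gen} gives $e_{ij}\le C\delta(\|v\|+\|B\|_F)$.
\item For $(U_2,U_2)$ we get $C\|B_{\perp\perp}^2\|_F\le CN^2$. For $(U_1,U_2)$ we get $C\|B_{\perp\perp}v\|\le CN\|v\|$. For $(U_1,U_1)$ we get $\|v\|^2+CN^2$.
\end{itemize}
Only the first group is multiplied by $\delta^{-1/2}$. Averaging over $x_S$ proves the lemma.
\end{proof}

\section{A Lindeberg swapping lemma}\label{app:swap}

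For regular $\psi$ and $\gamma\ge0$, the Moreau envelope is
\[
\cM_\psi(u;\gamma)=\min_{a\in\R}\big\{\psi(u-\gamma a)+\gamma a^2/2\big\}.
\]
The minimum is attained at the solution of $a=\psi'(u-\gamma a)$. This solution satisfies $|a|\le|\psi'(u)|$, $\partial_u\cM_\psi=a$ and $\partial_\gamma\cM_\psi=-a^2/2$.

Let $n_1,n_2\asymp n$. On $\R^{n_2}$, consider
\[
F(\theta)=\frac1n\sum_{j\le n_2}r_j(\sqrt n\,\theta_j)+\frac1n\sum_{k\le n_1}\psi_k(\ip{\theta}{v_k})+P(\theta),
\]
and define $\tilde F$ in the same way from pairs $(\tilde\psi_k,\tilde v_k)$. We assume the following, for some $\sigma$-field $\cF$.
\begin{enumerate}[label=(S\arabic*)]
\item The functions $r_j,\psi_k,\tilde\psi_k$ are regular, and $\psi_k(0),\tilde\psi_k(0)\prec1$. The $r_j$ and $P$ are $\cF$-measurable. Given $\cF$, the $2n_1$ pairs are independent, the $v_k$ have second moment $\Sigma$, and the $\tilde v_k$ have second moment $\tilde\Sigma$. Also $\|\Sigma-\tilde\Sigma\|\prec d^{-1/2}$.
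\item Given $\cF$, each $v\in\{v_k,\tilde v_k\}$ is a polynomial of bounded degree in independent standard vectors. It satisfies $\|v\|\prec\sqrt n$, and its Jacobian has operator norm $O_\prec(\sqrt d)$.
\item We have $P=\kappa\|M(\theta)\|_{S_4}^4$, where $0\le\kappa\le\sqrt d$, the matrix $M$ is linear in $\theta$, and $\|M(\theta)\|_F\le\|\theta\|_\Sigma$.
\end{enumerate}

\begin{lemma}\label{l:swap}
Under (S1)--(S3), $\E\Var(\min F\mid\cF)\prec1/n$. Moreover, there are random $\theta_k$ and $\gamma_k\ge0$, independent of the $k$-th pairs given $\cF$, such that $\|\theta_k\|_{I+\Sigma}^2+P(\theta_k)\prec1$ and
\[
\E[\min F-\min\tilde F\mid\cF]=\frac1n\sum_k\E\big[\cM_{\psi_k}(\ip{\theta_k}{v_k};\gamma_k)-\cM_{\tilde\psi_k}(\ip{\theta_k}{\tilde v_k};\gamma_k)\,\big|\,\cF\big]+O_\prec(d^{-1/2}).
\]
\end{lemma}
\begin{proof}
Fix $k$. Let $F_0$ be the objective that omits the $k$-th term and uses, for each $l\ne k$, a prescribed one of the two $l$-th pairs. Let $\cG$ be generated by $\cF$ and these pairs. Count the $r_j$ as further terms with vectors $\sqrt n\,e_j$, so that
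\[
F_0=\frac1n\sum_l\psi_l(\ip{\cdot}{v_l})+P,\qquad A:=\frac1n\sum_lv_lv_l^\sT\succeq I .
\]
Then $\nabla^2F_0\succeq A/\Lambda$ everywhere. By Lemma \ref{l:cov}, $\Sigma+\tilde\Sigma\preceq\Theta A$ for a $\cG$-measurable $\Theta\prec1$. This inequality is all we need to know about the large eigenvalues of $\Sigma$.

Let $\theta_k$ minimize $F_0$, and put $Q=\nabla^2F_0(\theta_k)$ and $\gamma_k=\Tr(Q^{-1}\Sigma)/n$. Lemma \ref{l:size} gives the stated bound on $\theta_k$. Let $(\psi,v)$ be either of the $k$-th pairs, and let $F_+=F_0+\psi(\ip{\cdot}{v})/n$. We claim that
\begin{equation}\label{eq:onestep}
\min F_+-\min F_0=\frac1n\cM_\psi(u;\gamma_k)+O_\prec(n^{-1}d^{-1/2}),\qquad u=\ip{\theta_k}{v}.
\end{equation}

\emph{Step 1: The Newton step is small.} Hypercontractivity given $\cG$ shows that $u\prec1$. Put $\gamma=v^\sT Q^{-1}v/n$, and let $a$ solve $a=\psi'(u-\gamma a)$, so that $a\prec1$. Set $h=-aQ^{-1}v/n$. Since $Q\succeq A/\Lambda$ and $v_lv_l^\sT\preceq nA$,
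\[
\|h\|_A\le\frac{\Lambda|a|\,\|v\|}n,\qquad\E\big[(v_l^\sT Q^{-1}v)^2\mid\cG\big]\le\Theta\Lambda^2\,v_l^\sT A^{-1}v_l\le\Theta\Lambda^2n .
\]
Using hypercontractivity again, we obtain $\|h\|_A+\max_l|\ip{h}{v_l}|\prec n^{-1/2}$.

\emph{Step 2: The Newton step is nearly optimal.} Expand $F_0$ and $\nabla F_0$ around $\theta_k$. The $l$-th term has remainders at most $\Lambda|\ip{h}{v_l}|^3$ and $\Lambda\ip{h}{v_l}^2$ respectively. We sum the gradient remainders using $\|\frac1n\sum_lt_lv_l\|_{A^{-1}}^2\le\frac1n\sum_lt_l^2$. By (S3), the third derivative of $P$ at $\theta$ is at most $24\kappa\Theta^2\|\theta\|_A$ in the norm $\|\cdot\|_A$. Therefore
\[
F_0(\theta_k+h)-\min F_0-\tfrac12h^\sT Qh\prec(1+\kappa)n^{-3/2},\qquad\|\nabla F_0(\theta_k+h)-Qh\|_{A^{-1}}\prec(1+\kappa)n^{-1}.
\]
Now $\ip{h}{v}=-\gamma a$ and $h^\sT Qh=\gamma a^2/n$. Thus
\[
F_+(\theta_k+h)=\min F_0+\frac1n\cM_\psi(u;\gamma)+O_\prec(n^{-1}d^{-1/2}),\qquad\nabla F_+(\theta_k+h)=\nabla F_0(\theta_k+h)-Qh .
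\]
Strong convexity gives $0\le F_+(\theta_k+h)-\min F_+\le\frac\Lambda2\|\nabla F_+(\theta_k+h)\|^2_{A^{-1}}\prec d/n^2$. This proves \eqref{eq:onestep} with $\gamma$ in place of $\gamma_k$.

\emph{Step 3: Concentration of $\gamma$.} By (S2) and the Poincar\'e inequality, $\Var(\gamma\mid\cG)\prec d\cdot n/n^2\asymp1/d$. By (S1), $\E[\gamma\mid\cG]-\gamma_k\prec d^{-1/2}$. Hypercontractivity then gives $\gamma-\gamma_k\prec d^{-1/2}$. Since $|\partial_\gamma\cM_\psi|\le\psi'(u)^2/2\prec1$, \eqref{eq:onestep} follows.

\emph{Step 4: Conclusion.} Exchanging the pairs one at a time and summing \eqref{eq:onestep} gives the identity in the lemma. Also $\min\psi\le\cM_\psi(u;\gamma_k)\le\psi(u)$, so \eqref{eq:onestep} is $O_\prec(1/n)$. The Efron--Stein inequality \cite{BLM13} bounds $\Var(\min F\mid\cF)$ by $\sum_k\E[(\min F-\min F_{-k})^2\mid\cF]$, where $F_{-k}$ omits the $k$-th term. This gives the variance bound.
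\end{proof}

We apply the lemma to two families of vectors. Both have entries $O_\prec(1)$, and their Jacobians are bounded using \eqref{eq:norms}.

\paragraph{Columns of $Z^\circ$, given the inputs.} In the RF model, the Jacobian in $\sqrt d\,w$ is $d^{-1/2}\diag(\sigma'(Xw)-\beta)X$. In the other two models, the full Jacobian has norm at most $C\bar\mu(1+(\|X\|+\|\cH\|)/\sqrt d)$. Both are $O_\prec(\sqrt d)$, so (S2) holds.

\paragraph{Rows of the GW model, given the weights.} The Jacobian in $(x,G_2,g)$ has norm at most $C\bar\mu(1+\|W\|+\|\Gamma\|(1+\|x\|))\prec\sqrt d$, so (S2) holds. For both types of input,
\begin{equation}\label{eq:rows}
\|\theta\|_{\Sigma_z}^2=b_0^2+\|b\|^2+\|B\|_F^2+\mu_{>2}^2\|\theta\|^2 .
\end{equation}
Take $r_j(t)=t^2/2$, $\psi_k=\ell_k(y_k,\cdot)$ and $M=P_\perp[b,B]$, with $\kappa=\rho^{-4}$ or $\kappa=0$. Then (S1) and (S3) hold as well.

\section{Lindeberg Phase I: proof of Proposition \ref{p:I}}\label{app:I}

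Fix one of the two models, and let $\Psi$ be the GW minimum for the same inputs and labels. Let $\mathcal D$ be generated by the inputs and labels, and $\mathcal W$ by the weights $(w_j,\Gamma_j)$.

\paragraph{Step 1: Discarding $E$.} Let $\Phi^\circ$ be the minimum of $R$ with $Z^\circ$ in place of $Z$. By Lemma \ref{l:dec}(b) and \eqref{eq:pop}, there is $\Theta\prec\delta$ such that $\|E\theta\|\le\Theta\sqrt n\,\|\theta\|_{A_Z}$ for all $\theta$. If $\Theta\le1/2$, the norms $\|\cdot\|_{A_Z}$ and $\|\cdot\|_{A_{Z^\circ}}$ agree within a factor of two. Both minimizers then have norm at most $\Lambda^C$ by Lemma \ref{l:size}, and at these points the two objectives differ by at most $\Lambda^C\Theta$. If $\Theta>1/2$, then $|\Phi-\Phi^\circ|\le2\Theta(|\Phi|+|\Phi^\circ|)$, and both minima are $O_\prec(1)$. Hence $\Phi-\Phi^\circ\prec\delta$.

\paragraph{Step 2: Swapping in the dual.} Let $r_i$ be the convex conjugate of $\ell_i(y_i,\cdot)$, and let $v_1,\dots,v_p$ be the columns of $Z^\circ$. Fenchel duality gives
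\[
-\Phi^\circ=\min_{a\in\R^n}\Big\{\frac1n\sum_{i\le n}r_i(\sqrt n\,a_i)+\frac1n\sum_{j\le p}\frac12\ip{a}{v_j}^2\Big\},
\]
and likewise for $-\Psi$ with the GW columns $\tilde v_j$. The $r_i$ are regular with parameter $\Lambda^4$. Indeed, $r_i''=1/\ell_i''$ and $r_i'''=-\ell_i'''/(\ell_i'')^3$ at corresponding points, and $r_i'(0)$ is the minimizer of $\ell_i(y_i,\cdot)$.

Given $\mathcal D$, Lemma \ref{l:dec}(a) shows that the columns have second moment $\mu_0^2\one\one^\sT+\mu_1^2XX^\sT/d+K$ in each model, so $\|\Sigma-\tilde\Sigma\|\prec d^{-1/2}$. Apply Lemma \ref{l:swap} with $\cF=\mathcal D$, $P=0$ and $\psi_j(t)=\tilde\psi_j(t)=t^2/2$, taking the two sets of columns independent given $\mathcal D$. The envelope is $u^2/(2+2\gamma)$. So the $j$-th summand is the conditional expectation of
\[
\frac{\theta_j^\sT(\Sigma-\tilde\Sigma)\theta_j}{2+2\gamma_j}\prec d^{-1/2}.
\]
Hence $\E[\Phi^\circ\mid\mathcal D]-\E[\Psi\mid\mathcal D]\prec d^{-1/2}$.

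\paragraph{Step 3: Concentration.} Lemma \ref{l:swap} for the columns gives $\E\Var(\Phi^\circ\mid\mathcal D)\prec1/n$, and for the GW rows it gives $\E\Var(\Psi\mid\mathcal W)\prec1/n$. Since $\mathcal D$ and $\mathcal W$ are independent,
\[
\E[\Psi\mid\mathcal D]-\E\Psi=\E\big[\Psi-\E[\Psi\mid\mathcal W]\,\big|\,\mathcal D\big].
\]
Therefore $\Var(\E[\Psi\mid\mathcal D])\le\E\Var(\Psi\mid\mathcal W)\prec1/n$. Combining the three steps gives $\E|\Phi-\E\Psi|\prec\delta$.\qed

\section{Lindeberg Phase II: proof of Proposition \ref{p:II}}\label{app:II}

Part (a) follows from Lemma \ref{l:size}, since $N(\theta)\le\|\theta\|_{\Sigma_z}$ by \eqref{eq:rows}, and \eqref{eq:pop} compares this norm with $\|\theta\|_{A_Z}$.

\subsection{Swapping the samples: part (b)}

Apply Lemma \ref{l:swap} to the GW rows for the two types of input, with $\cF=\mathcal W$ and $\kappa=\rho^{-4}$. Fix $k$ and condition on the weights and on $(\theta_k,\gamma_k)$. The coefficients \eqref{eq:coef} of $\theta_k$ satisfy $\|b\|+\|B\|_F\prec1$, and $N(\theta_k)\prec\rho$. Define
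\[
\varphi(f,u)=\E_{\eps,g}\,\cM_{\ell_k(\eta(f,\eps),\,\cdot\,)}\big(u+b_0+\mu_{>2}\ip{\theta_k}{g};\gamma_k\big).
\]
Viewed as a function of $(y,u)$, the envelope satisfies
\[
\partial_y\cM=\partial_y\ell_k,\qquad\partial_y\partial_u\cM=\frac{\partial_y\partial_u\ell_k}{1+\gamma_k\partial_u^2\ell_k},\qquad\partial_u^2\cM=\frac{\partial_u^2\ell_k}{1+\gamma_k\partial_u^2\ell_k},
\]
with the right sides evaluated at $(y,u-\gamma_ka)$. All three are at most $\Lambda$ in absolute value, and $\eta$ is Lipschitz in $f$. So Lemma \ref{l:clt} applies to $\varphi/(C\Lambda)$. It bounds the $k$-th summand of Lemma \ref{l:swap} by $O_\prec(\rho^2+\delta^{1/2})$, which proves (b).\qed

\subsection{The penalty is inactive for Gaussian inputs: part (c)}

Clearly $\Psi_\rho\ge\Psi$. For the upper bound we construct a near-minimizer of $R$ at which $N$ is small. All inputs here are of CGE type.

\paragraph{Step 1: A subspace containing the signal.} Let $V_0\subset\Sym$ be spanned by $I$ and the matrices supported on $S\times S$. The projection of $T_{2i}$ onto $V_0$ has operator norm at most $\|T_{2i}\|\le\delta$. So the remainder $T'_i$ satisfies $\|T'_i\|\le2\delta$.

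Consider the map $a\mapsto\sum_ia_iT_i'$ on $\R^{s_2}$. Let $V_1$ be the span of its left singular vectors with singular value at least $\delta^{1/2}$, and put $V=V_0\oplus V_1$. A unit element of $V_1$ is the image of some $a$ with $\|a\|\le\delta^{-1/2}$. An element of $V_0$ is a multiple of the identity outside the $S\times S$ block. Hence
\begin{equation}\label{eq:V}
\|P_\perp B\|\le C\delta^{1/2}\|B\|_F\quad\text{for all }B\in V .
\end{equation}
Each $T_{2i}$ is within Frobenius distance $\delta^{1/2}$ of $V$. Replacing it by its projection changes the labels by $O_\prec(\delta^{1/2})$. As $|\partial_y\ell_i|\le\Lambda$, it changes $\Psi$ and $\Psi_\rho$ by the same order. So we may assume that $T_{2i}\in V$.

\paragraph{Step 2: A reference problem.} Write $Z=Z_0+\mu_1X_\perp W_\perp^\sT$, so that $Z\theta=Z_0\theta+X_\perp b_\perp(\theta)$. Let $R_0$ be the objective with $Z_0$ in place of $Z$, and let $\theta_0$ be its minimizer. Then $\|\theta_0\|_{A_{Z_0}}\prec1$, and $\theta_0$ involves neither $X_\perp$ nor $W_\perp$.

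Put $a_i=\partial_u\ell_i(y_i,(Z_0\theta_0)_i)$, so that $\|a\|\prec\sqrt n$ and $Z_0^\sT a/n+\theta_0=0$. Bounding each term of $R$ below by its tangent gives
\[
R(\theta)\ge R_0(\theta_0)+\frac1na^\sT X_\perp b_\perp(\theta)\qquad\text{for all }\theta .
\]
The Gaussian matrix $X_\perp$ is independent of $a$, so $\|X_\perp^\sT a\|/n\prec\sqrt{d/n}$. Also $\|b_\perp(\hat\theta)\|\le N(\hat\theta)\prec1$. Therefore
\begin{equation}\label{eq:lower}
\Psi\ge R_0(\theta_0)-O_\prec(d^{-1/2}).
\end{equation}

\paragraph{Step 3: Rotation invariance.} Let $O$ be an orthogonal map of $\Sym$ that fixes $V$ pointwise. Apply it to every $\Gamma_j$ and to the matrix $G_2$ of every sample. This preserves their joint law, and it changes neither $Z_0$ nor the labels. It therefore fixes $\theta_0$ and maps $B(\theta_0)$ to $OB(\theta_0)$. So the component of $B(\theta_0)$ in $V^\perp$ is spherically symmetric in $V^\perp$.

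A uniform unit vector of $V^\perp$ has operator norm $O_\prec(d^{-1/2})$. Indeed, $\dim V=O(1)$, so the projection of $G_2$ onto $V^\perp$ has operator norm $O_\prec(\sqrt d)$, while its Frobenius norm is independent of its direction and has mean of order $d$. By \eqref{eq:norms}, $\|B(\theta_0)\|_F\prec1$. Together with \eqref{eq:V}, this gives $\|P_\perp B(\theta_0)\|\prec\delta^{1/2}$.

\paragraph{Step 4: Cancelling the linear part.} Changing the signs of the rows of $W_\perp$ preserves the law of the model and fixes $\theta_0$. Khintchine's inequality thus gives $\|W_\perp^\sT\theta_0\|\prec1$.

Let $U=[\one,\sqrt d\,W]$. By Lemma \ref{l:cov}, $pI\preceq2U^\sT U+\Theta I$ with $\Theta\prec d$. On the event $\{\Theta\le p/2\}$ we have $U^\sT U\succeq pI/4$, so there is a vector $h$ with
\[
\ip{\one}{h}=0,\qquad W_S^\sT h=0,\qquad W_\perp^\sT h=-W_\perp^\sT\theta_0,\qquad\|h\|\le2\sqrt{d/p}\,\|W_\perp^\sT\theta_0\|\prec d^{-1/2}.
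\]
The point $\theta_1=\theta_0+h$ has $b_\perp(\theta_1)=0$ and $Z\theta_1=Z_0\theta_0+Z_{\ge2}h$. By Lemma \ref{l:dec}(a), \eqref{eq:norms} and Step 3,
\[
R(\theta_1)\le R_0(\theta_0)+O_\prec(d^{-1/2}),\qquad N(\theta_1)^4\le\|P_\perp B(\theta_1)\|^2\,\|B(\theta_1)\|_F^2\prec\delta .
\]
Comparing with \eqref{eq:lower} gives $\Psi_\rho-\Psi\prec d^{-1/2}+\rho^{-4}\delta$ on this event. The indicator of the complementary event is at most $2\Theta/p\prec1/d$, and $\Psi_\rho-\Psi\le R(0)-\Psi\prec1$ always. This proves (c).\qed

\section{Universality of the training and test errors}\label{app:final}

We return to the original loss $\ell$, in either the RF or the CGE model. Here $\prec$ is used with $\Lambda=\log d$, and $L$ denotes a factor $\log^Cd$ that may change from line to line.

\subsection{Bounding the predictions}

\begin{lemma}\label{l:coer}
With probability at least $1-Cd^{-1/2}$, the following hold for all $\theta$, where $u=Z\theta$.
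\begin{enumerate}[label=(\alph*),nosep]
\item Either $\|u\|\le L\sqrt n\,\|\theta\|$, or at least $cn$ indices $i$ satisfy $|u_i|\ge\|u\|/(L\sqrt n)$.
\item If $R(\theta)\le R(0)$, then $\|\theta\|_{A_Z}\le L$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: Large predictions of either sign are costly.} Let $\Omega_\pm$ be the set of labels $y$ such that $\ell(y,\pm t)\ge c_2(t/2)^{r_2}$ for all $t\ge C'$. Put $r_0=1/(4C_3)$. For $C'$ large, we claim that
\[
\P_\eps\big(\eta(f,\eps)\in\Omega_\pm\big)\ge c\qquad\text{for both signs and all }\|f\|\le r_0 .
\]
In regression, $|\eta(f,\eps)|\le C$ with probability at least $1/2$, and such labels lie in both sets. In classification, some $f_0$ in this ball has $\P(\eta(f_0,\eps)=\mp1)\ge c$. Since $|\eta(f,\eps)-\eta(f_0,\eps)|\le1/2$, the same event gives $\mp\eta(f,\eps)\ge1/2$, and so $\eta(f,\eps)\in\Omega_\pm$.

Next, $\P(\|f\|\le r_0)\ge c$. For CGE inputs, $f$ is a centered Gaussian vector with unit variances. For RF inputs, apply Lemma \ref{l:clt} to $\varphi=(r_0-\|f\|)_+$ with $b=0$ and $B=0$.

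For a unit vector $\omega\in\R^{d+1}$, the variable $\ip{\omega}{(1,x)}$ has law $\mathcal N(\omega_0,1-\omega_0^2)$. It lies in $[-c_0,c_0]$ with probability at most $Cc_0$ when $c_0\le1/4$. So for a small constant $c_0$, the event
\[
\mathcal A_\omega=\bigcup_\pm\big\{\pm\ip{\omega}{(1,x)}\ge c_0,\ y\in\Omega_\pm\big\}
\]
has probability at least a constant $2c_1$. Each of its two parts ranges over a class of VC dimension at most $d+1$. The expected uniform deviation of the empirical frequencies is therefore at most $C\sqrt{d/n}$ \cite[Theorem 8.3.23]{Ver18}. With probability $1-Cd^{-1/2}$, every $\mathcal A_\omega$ thus contains at least $c_1n$ samples.

\emph{Step 2: Conclusion.} Write $u=[\one,X]\bar b+e$. By Lemma \ref{l:dec} and \eqref{eq:norms}, with probability $1-C/d$ there is a fixed power $L_0$ of $\log d$ such that, for all $\theta$,
\[
\|e\|\le L_0\sqrt n\,(\|\theta\|+\delta\|\bar b\|),\qquad\|u\|\le L_0\sqrt n\,(\|\theta\|+\|\bar b\|).
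\]
Suppose that $\|u\|>L_0^4\sqrt n\,\|\theta\|$. Then $\|\bar b\|\ge\|u\|/(2L_0\sqrt n)$ and $\|e\|=o(\sqrt n\,\|\bar b\|)$. So $|e_i|\le c_0\|\bar b\|/2$ for all but $o(n)$ indices. Taking $\omega=\bar b/\|\bar b\|$, we find $c_1n/2$ indices with $\pm u_i\ge c_0\|\bar b\|/2$ and $y_i\in\Omega_\pm$, for a sign depending on $i$. This proves (a).

For (b), we have $R(0)\le L$ with probability $1-1/d$, and then $R(\theta)\le R(0)$ gives $\|\theta\|\le L$. In the first case of (a) we are done. In the second, either $c_0\|\bar b\|/2<C'$, or the indices just found give $c\|\bar b\|^{r_2}\le R(\theta)\le L$. Either way $\|\bar b\|\le L$, and hence $\|u\|\le L\sqrt n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:train}}

Let $\tau=d^{-\epsilon}$. Choose the constant $\epsilon\in(0,1/4)$ so small that, for $\Lambda=\tau^{-2}$, the bound in Proposition \ref{p:main} is at most $\tau^4$, for both $n$ and $2n$ samples. The loss $\ell_\tau=\ell+\tau u^2/2$ is regular for this $\Lambda$. Let $R_\tau$, $\hat\theta_\tau$ and $\Phi_\tau$ be the corresponding objective, minimizer and minimum. By Lemma \ref{l:coer}(b),
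\begin{equation}\label{eq:tau}
R_*\le R(\hat\theta_\tau)\le\Phi_\tau\le R_\tau(\hat\theta)\le R_*+L\tau .
\end{equation}
By Proposition \ref{p:main} and Markov's inequality, $|\Phi_\tau-\phi|\le\tau^3$ with probability at least $1-\tau$, with the same $\phi$ in both models. This proves \eqref{eq:main} for some exponent $c'>0$.

Under any coupling, $|R_*^\RF-R_*^\CG|\le2d^{-c'}$ outside an event of probability $2d^{-c'}$. The other claims follow with $c=c'/2$. (The tail bound is trivial when $t<2d^{-c'}$.)\qed

\subsection{Proof of Theorem \ref{thm:test}}

We keep the same $\tau$. Each statement below holds with probability at least $1-C\tau$.

\paragraph{Step 1: The two minimizers are close.} Put $h=\hat\theta_\tau-\hat\theta$. Since $R(\hat\theta_\tau)\le\Phi_\tau\le R(0)$, Lemma \ref{l:coer}(b) applies to both minimizers. So there is a set $J$ of all but $o(n)$ indices on which $|y_i|$, $|(Z\hat\theta)_i|$ and $|(Z\hat\theta_\tau)_i|$ are at most $L$. Expand $R$ around $\hat\theta$. By Assumption \ref{a:lsc} and \eqref{eq:tau},
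\[
\frac12\|h\|^2+\frac1{Ln}\sum_{i\in J}(Zh)_i^2\le R(\hat\theta_\tau)-R_*\le L\tau .
\]
Apply Lemma \ref{l:coer}(a) to $h$. In either case we get $\|h\|_{A_Z}\le L\sqrt\tau$. By \eqref{eq:pop}, $\|h\|_{\Sigma_z}\le L\sqrt\tau$, and both minimizers have $\Sigma_z$-norm at most $L$.

\paragraph{Step 2: Reduction to convex test losses.} For a loss $\psi$, write $T_\psi(\theta)=\E[\psi(y,\ip{\theta}{z})\mid W]$. By Step 1, Assumption \ref{a:test} and hypercontractivity for the fresh sample,
\[
|R_{\test}-T_{\ell_{\test}}(\hat\theta_\tau)|\le L\sqrt\tau .
\]
Multiply $\ell_{\test}$ by a smooth cutoff in $(y,u)$ at a large deterministic scale $L$, and call the result $\ell_0$. By the same moment bounds, this changes $T_{\ell_{\test}}(\hat\theta_\tau)$ by at most $1/d$. The derivatives of $\ell_0$ of orders up to three are at most some $L_1=\log^Cd$. Write $\ell_0=(\ell_0+L_1u^2)-L_1u^2$, and let $\psi$ be either of these two convex losses. It suffices to show that $T_\psi(\hat\theta_\tau)$ is close to a number that does not depend on the model.

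\paragraph{Step 3: Adding test samples with a small weight.} Draw $n$ fresh samples, with feature matrix $Z'$. Let $\hat T(\theta)$ be the average of $\psi$ over them, and put $\Phi'=\min(R_\tau+\tau^2\hat T)$. This is a problem with $2n$ samples and losses $2\ell_\tau$ and $2\tau^2\psi$, which are regular for $\Lambda=\tau^{-2}$. By Proposition \ref{p:main}, $|\Phi'-\phi'|\le\tau^3$ for a number $\phi'$ common to both models.

By \eqref{eq:pop} for $Z$ and $Z'$, we have $A_{Z'}\preceq LA_Z$. Also $|\partial_u\psi|\le L(1+|u|)$. Convexity and Cauchy--Schwarz then give, for all $v$,
\[
R_\tau(\hat\theta_\tau+v)\ge\Phi_\tau+\frac\tau2\|v\|_{A_Z}^2,\qquad\hat T(\hat\theta_\tau+v)\ge\hat T(\hat\theta_\tau)-L\|v\|_{A_Z}.
\]
Minimizing over $v$ shows that $0\le\Phi_\tau+\tau^2\hat T(\hat\theta_\tau)-\Phi'\le L\tau^3$. The fresh samples are independent of $\hat\theta_\tau$ given $W$, so Chebyshev's inequality gives $|\hat T(\hat\theta_\tau)-T_\psi(\hat\theta_\tau)|\le\tau$. Therefore
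\[
\big|T_\psi(\hat\theta_\tau)-(\phi'-\phi)/\tau^2\big|\le L\tau
\]
in both models, which completes the proof.\qed

\begin{thebibliography}{99}\small

\bibitem{BM25} A.~S. Bandeira and A. Maillard. Exact threshold for approximate ellipsoid fitting of random points. \emph{Electron. J. Probab.}, 2025.

\bibitem{Bec92} W. Beckner. Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$. \emph{Proc. Natl. Acad. Sci. USA} 89, 1992.

\bibitem{BLM13} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{EK18} N. El Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. \emph{Probab. Theory Related Fields} 170, 2018.

\bibitem{GMMM21} B. Ghorbani, S. Mei, T. Misiakiewicz and A. Montanari. Linearized two-layers neural networks in high dimension. \emph{Ann. Statist.} 49, 2021.

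\bibitem{HL23} H. Hu and Y.~M. Lu. Universality laws for high-dimensional learning with random features. \emph{IEEE Trans. Inform. Theory} 69, 2023.

\bibitem{HLM24} H. Hu, Y.~M. Lu and T. Misiakiewicz. Asymptotics of random feature regression beyond the linear scaling regime. arXiv:2403.08160.

\bibitem{JSSHG20} A. Jacot, B. \c{S}im\c{s}ek, F. Spadaro, C. Hongler and F. Gabriel. Implicit regularization of random feature models. arXiv:2002.08404.

\bibitem{Jan97} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{KS26} F. Koehler and Y. Sohn. Universality and sharp thresholds for ellipsoid fitting. arXiv:2608.27372.

\bibitem{LP23} H. Latourelle-Vigeant and E. Paquette. Dyson equation for correlated linearizations and test error of random features regression. arXiv:2312.09194.

\bibitem{MW26} T. Misiakiewicz and G.~G. Wen. The sharp SAT/UNSAT phase transition in random ellipsoid fitting. arXiv:2608.10184.

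\bibitem{MRSS23} A. Montanari, F. Ruan, B. Saeed and Y. Sohn. Universality of max-margin classifiers. arXiv:2310.00176.

\bibitem{MS22} A. Montanari and B. Saeed. Universality of empirical risk minimization. arXiv:2202.08832.

\bibitem{NP12} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{NuP05} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33, 2005.

\bibitem{RR07} A. Rahimi and B. Recht. Random features for large-scale kernel machines. \emph{NeurIPS}, 2007.

\bibitem{TAH18} C. Thrampoulidis, E. Abbasi and B. Hassibi. Precise error analysis of regularized $M$-estimators in high dimensions. \emph{IEEE Trans. Inform. Theory} 64, 2018.

\bibitem{Tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

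\bibitem{Ver12} R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press, 2012.

\bibitem{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{WHLFM} G.~G. Wen, H. Hu, Y.~M. Lu, Z. Fan and T. Misiakiewicz. When does Gaussian equivalence fail and how to fix it: Non-universal behavior of random features with quadratic scaling. arXiv:2512.03325.

\bibitem{YLTL26} C. Yaakoubi, C. Louart, M. Tiomoko and Z. Liao. Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization. arXiv:2604.03146.

\bibitem{ZLTL26} T. Zhang, C. Louart, M. Tiomoko and Z. Liao. An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754.

\end{thebibliography}

\end{document}
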